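\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]

\newcommand\PT{\mathcal{PT}}
\newcommand\PTB{\mathcal{PT}_\mathrm{B}}
\newcommand\LD{\mathcal{L}}
\newcommand\urc{\operatorname{urc}}
\newcommand\urr{\operatorname{urr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\toponez{\operatorname{top}_{0,1}}

\begin{document}

\title[Unrestricted columns of permutation tableaux]{A short proof of the
  Corteel--Kim formula for unrestricted columns of permutation tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of Corteel and Kim's generating function
  for permutation tableaux counted by unrestricted columns. We allow columns
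  without a $1$ and weight them so that the total weight satisfies the
  recurrence of the rising factorial. No bijection with permutations is needed.
  We also derive their type B product formula from a recurrence of the same kind.
\end{abstract}

\maketitle

\section{Introduction}

Permutation tableaux arose from Postnikov's work on total positivity
\cite{Postnikov} and were named by Steingr\'imsson and Williams \cite{SW}. They
are often enumerated by translating them into permutations. In this paper we
prove two theorems of Corteel and Kim \cite{CK} directly from the definitions.

Our Ferrers diagrams are drawn in English notation and may have empty rows and
empty columns. Such a diagram is determined by its \emph{border}, an arbitrary
path of south and west steps, read from north-east to south-west. There is one
south step for each row and one west step for each column, and the number of
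steps is the \emph{length}. A filling of the cells with $0$'s and $1$'s is a
\emph{permutation tableau} if
\begin{enumerate}
\item a $1$ occurs in every column, and
\item no $0$ has both a $1$ above it in its column and a $1$ to its left in its row.
\end{enumerate}
Let $\PT(n)$ be the set of those of length $n$. A column is \emph{restricted} if
it contains a $0$ with a $1$ to its left, and \emph{unrestricted} otherwise.
Write $\urc(T)$ for the number of unrestricted columns of $T$. With
$(t)_n=t(t+1)\cdots(t+n-1)$ and $(t)_0=1$, define the formal power series
\[
P_t(x)=\sum_{n\geq0}\sum_{T\in\PT(n)}t^{\urc(T)}x^n,\qquad
F_t(x)=\sum_{n\geq0}(t)_n x^n.
\]
Our main goal is the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{CK}}]\label{thm:main}
  Let $E_t(x)=\sum_{n\geq1}n(t)_{n-1}x^n$. Then
\[
P_t(x)=\frac{1+E_t(x)}{1+(t-1)xE_t(x)}.
\]
\end{thm}

We will obtain it in the reduced form $P_t(x)=F_t(x)/F_{t-1}(x)$.

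Corteel and Kim take $t$ to be a positive integer and pad each tableau with
$t-1$ rows. They count a larger family of padded tableaux using a bijection of
Corteel and Nadeau \cite{CN} with permutations, together with its effect on row
labels and on unrestricted rows. They then remove the unwanted tableaux by
cutting at a zero column. Chen and Zhou \cite{CZ} later carried $\urc$ to a
permutation statistic through the zigzag bijection of \cite{SW}, and proved the
case $t=-1$ by an involution. We know of no other published proof of the full
formula.

Our proof borrows the cut from \cite{CK}. It replaces the padding, the bijection
with its properties, and the count of permutations by the identity
\begin{equation}\label{eq:expand}
a_1\cdots a_k+\sum_{j=1}^k a_1\cdots a_{j-1}(a_{j+1}+1)\cdots(a_k+1)
=(a_1+1)\cdots(a_k+1).
\end{equation}
To see \eqref{eq:expand}, expand the right side and group the terms by the first
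factor, if any, from which $1$ is chosen. We apply it while growing a diagram one
step at a time. Such growth, and the resulting shift of a variable by $1$, is a
known way to count unrestricted \emph{rows}; see Corteel and Nadeau
\cite[Proposition 1]{CN}, Corteel and Hitczenko \cite{CH}, and Hitczenko and
Janson \cite{HJ}. For columns one must work at the top row, whose removal can
destroy condition (1). Our observation is that the method still works if
condition (1) is replaced by a suitable weight.

The second theorem concerns type B tableaux, whose definition and statistics are
recalled in Section~\ref{sec:typeb}.

\begin{thm}[{\cite[Theorem 1.4]{CK}}]\label{thm:typeb}
  For $n\geq1$,
\[
\sum_{T\in\PTB(n)}x^{\urr(T)-1}y^{\toponez(T)}z^{\diag(T)}=(1+z)^n(x+y)_{n-1}.
\]
\end{thm}

Both proofs in \cite{CK} use a bijection with signed permutations. Aval,
Boussicault and Nadeau \cite{ABN} found a simpler one, which passes to symmetric
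tree-like tableaux and uses an insertion bijection for them. We show that the
recursive argument of Lam and Williams \cite[Proposition 11.4]{LW} for $y=1$
extends to all $y$.

Section~\ref{sec:columns} contains the proof of Theorem~\ref{thm:main} and its
two special cases from \cite{CK}. Section~\ref{sec:typeb}, which is independent
of it, proves Theorem~\ref{thm:typeb}. Section~\ref{sec:further} records a
refinement and a question. None of the proofs relies on a cited result.

\section{Unrestricted columns and weighted diagrams}\label{sec:columns}

Following Postnikov \cite{Postnikov}, we call a $0,1$-filling of a Ferrers
diagram a \emph{Le-diagram} if it satisfies condition (2). Let $\LD(n)$ be the
set of Le-diagrams of length $n$. A \emph{zero column} is a column, possibly
empty, that contains no $1$. We give each column a weight as follows.
\[
\begin{array}{l|cc}
 & \text{unrestricted} & \text{restricted}\\ \hline
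\text{column containing a $1$} & t & 1\\
\text{zero column} & t-1 & 0
\end{array}
\]
The weight $w_t(D)$ of a Le-diagram $D$ is the product of the weights of its
columns. The Le-diagrams with no zero column are the permutation tableaux $T$,
and for them $w_t(T)=t^{\urc(T)}$.

\begin{lem}\label{lem:total}
  For $n\geq0$, we have $\sum_{D\in\LD(n)}w_t(D)=(t)_n$.
\end{lem}
\begin{proof}
  According to the first step of its border, each element of $\LD(n+1)$ arises
  from a unique $D\in\LD(n)$ by adding either an empty column on the right or a
  top row meeting every column. We claim that the extensions of $D$ have total
  weight $t\,w_{t+1}(D)$. The lemma then follows by induction, since the empty
  diagram has weight $1$ and $t\,(t+1)_n=(t)_{n+1}$.

  Let $a_1,\dots,a_k$ be the weights of the unrestricted columns of $D$, from
  left to right, and let $b$ be the product of the weights of its restricted
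  columns. Then $w_t(D)=b\prod_i a_i$ and $w_{t+1}(D)=b\prod_i(a_i+1)$. A new top
  row preserves condition (2) exactly when it has a $0$ over every restricted
  column. These columns therefore keep their weights.

  Adding an empty column multiplies the weight by $t-1$, and adding a row with
  no $1$ leaves it unchanged. Together these two extensions contribute
  $tb\,a_1\cdots a_k$.

  In any other extension, the leftmost $1$ of the new row lies over the $j$th
  unrestricted column, for some $j$. Consider the $i$th unrestricted column. If
  $i<j$, it keeps its weight $a_i$. If $i=j$, its weight becomes $t$. If $i>j$,
  it either receives a $1$ and has weight $t$, or receives a $0$, becomes
  restricted, and has weight $a_i-(t-1)$. These two weights add up to $a_i+1$.
  So the extensions with this $j$ contribute
\[
tb\,a_1\cdots a_{j-1}(a_{j+1}+1)\cdots(a_k+1).
\]
  By \eqref{eq:expand}, the total is $tb\prod_i(a_i+1)=t\,w_{t+1}(D)$.
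\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:total}, $F_t(x)$ counts all Le-diagrams by weight and length.
  Those with no zero column contribute $P_t(x)$.

  Let $D$ be any other Le-diagram and let $c$ be its leftmost zero column. If $c$
  is restricted, then $w_t(D)=0$. Otherwise, cutting the border at the step of
  $c$ gives
\[
D=\;{\renewcommand\arraystretch{1.8}
\begin{array}{|c|c|c|}\hline
\quad\mathbf{0}\quad & \mathbf{0} & \quad D'\quad\\ \hline
T & \multicolumn{2}{c}{}\\ \cline{1-1}
\end{array}}
\]
  where the middle block is $c$ and any block may have no cells. The displayed
  $0$'s have no $1$ above them or to their left, so they affect neither
  condition (2) nor the weight of any column. Hence $D'$ ranges over all
  Le-diagrams and, independently, $T$ ranges over all Le-diagrams with no zero
  column. The column $c$ adds $1$ to the length, and
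  $w_t(D)=(t-1)\,w_t(T)\,w_t(D')$. Therefore
\begin{equation}\label{eq:cut}
F_t(x)=P_t(x)\bigl(1+(t-1)xF_t(x)\bigr).
\end{equation}

  Since $(t)_n-(t-1)(t)_{n-1}=n(t)_{n-1}$ for $n\geq1$, we have
  $(1-(t-1)x)F_t(x)=1+E_t(x)$. Multiplying \eqref{eq:cut} by $1-(t-1)x$ thus gives
\[
1+E_t(x)=P_t(x)\bigl(1+(t-1)xE_t(x)\bigr).\qedhere
\]
\end{proof}

\begin{example}
  There are five Le-diagrams of length $2$. Three have no cells; they have $0$,
  $1$ and $2$ columns, and weights $1$, $t-1$ and $(t-1)^2$. A single cell has
  weight $t-1$ if it holds a $0$ and $t$ if it holds a $1$. The total is $t(t+1)$.
\end{example}

\begin{remark}
  For a positive integer $t$, the weight of a column is the number of ways to
  fill the $t-1$ padding cells above it in the construction of
  \cite[Theorem 3.1]{CK}. This is where the table comes from, although the proof
  above does not use it.
\end{remark}

Because $1+(t-1)xF_t(x)=F_{t-1}(x)$, equation \eqref{eq:cut} says that
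\begin{equation}\label{eq:ratio}
P_t(x)=\frac{F_t(x)}{F_{t-1}(x)}.
\end{equation}
The two special cases in \cite{CK} can be read off from this form.

\subsection{Connected permutations}

Let $f(n)$ count the \emph{connected} permutations of $\{1,\dots,n\}$, those
that map no set $\{1,\dots,k\}$ with $1\leq k<n$ to itself.

\begin{cor}[{\cite[Corollary 1.2]{CK}}]
  For $n\geq0$, $\sum_{T\in\PT(n)}2^{\urc(T)}=f(n+1)$.
\end{cor}
\begin{proof}
  Every permutation splits uniquely into a sequence of connected blocks, so
  $\sum_{n\geq1}f(n)x^n=1-1/F_1(x)=xF_2(x)/F_1(x)=xP_2(x)$.
\end{proof}

\subsection{Sign-imbalance}

At negative integers $t$, both series in \eqref{eq:ratio} are polynomials.

\begin{cor}[{\cite[Corollary 1.3]{CK}}]
  For $n\geq0$ and $i=\sqrt{-1}$,
\[
\sum_{T\in\PT(n)}(-1)^{\urc(T)}=\frac{(1+i)^n+(1-i)^n}{2}.
\]
\end{cor}
\begin{proof}
  By \eqref{eq:ratio},
\[
P_{-1}(x)=\frac{1-x}{1-2x+2x^2}=\frac{1/2}{1-(1+i)x}+\frac{1/2}{1-(1-i)x}.\qedhere
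\]
\end{proof}

\section{A recurrence for type B tableaux}\label{sec:typeb}

Take a Ferrers diagram of length $n$ with $m$ columns, and place on top of it a
left-justified staircase whose rows have $1,2,\dots,m$ cells from top to bottom.
The last cell of each staircase row is called \emph{diagonal}. In a
$0,1$-filling of this shape, a $0$ is \emph{restricted} if it is diagonal or has
a $1$ above it. The set $\PTB(n)$ of \emph{type B permutation tableaux} consists
of the fillings in which every column contains a $1$ and no restricted $0$ has a
$1$ to its left.

For $T\in\PTB(n)$, let $\diag(T)$ count the diagonal $1$'s, and let $\urr(T)$
count the \emph{unrestricted rows}, those with no restricted $0$. For $n\geq1$
such a row exists: take the highest row containing a $1$, or any row if there are
no columns. Let $R_0$ be the highest unrestricted row. Then $\toponez(T)$ is the
number of non-diagonal $1$'s in $R_0$ plus, if $R_0$ has a diagonal cell, the
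number of rows whose rightmost restricted $0$ lies in the column of that cell.

\begin{proof}[Proof of Theorem~\ref{thm:typeb}]
  Denote the sum by $B_n(x,y)$. Then $B_1(x,y)=1+z$, the two tableaux being an
  empty row and a single diagonal $1$.

  Let $n\geq1$. According to the last step of the border, each element of
  $\PTB(n+1)$ arises from a unique $T\in\PTB(n)$ by adding either an empty bottom
  row or a new leftmost column. The new column meets every row of $T$ and is
  topped by a new diagonal cell. Let $R_0,\dots,R_k$ be the unrestricted rows of
  $T$ from top to bottom. The only conditions on the new column are that it
  contains a $1$ and that it has a $0$ in each of the other rows of $T$. Those
  rows keep their rightmost restricted $0$'s. Put $s=\toponez(T)$ and $d=\diag(T)$.

  \emph{Case 1: a diagonal $1$ is added.} This cell forms the new highest
  unrestricted row. Each $R_i$ either receives a $1$ and stays unrestricted,
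  giving a factor $x$, or receives a $0$ that is its rightmost restricted $0$,
  giving a factor $y$. These extensions contribute $z^{d+1}(x+y)^{k+1}$.

  \emph{Case 2: no diagonal $1$ is added.} Then $R_0$ remains the highest
  unrestricted row. Adding an empty row contributes $x^{k+1}y^sz^d$. Otherwise,
  let the highest $1$ of the new column lie in $R_j$. The rows $R_0,\dots,R_j$
  stay unrestricted, and each later $R_i$ does so exactly when it receives a $1$.
  The statistic $\toponez$ increases by $1$ if $j=0$ and is unchanged if $j>0$.
  By \eqref{eq:expand} with every $a_i=x$, this case contributes
\[
y^sz^d\Bigl(x^{k+1}+\sum_{j=1}^k x^j(x+1)^{k-j}+y(x+1)^k\Bigr)
=(x+y)(x+1)^ky^sz^d.
\]

  Summing over $T$, we obtain
\[
B_{n+1}(x,y)=(x+y)\bigl(zB_n(x+y,1)+B_n(x+1,y)\bigr).
\]
  By induction, both values of $B_n$ on the right equal $(1+z)^n(x+y+1)_{n-1}$.
  Hence $B_{n+1}(x,y)=(1+z)^{n+1}(x+y)_n$.
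\end{proof}

\section{Further study}\label{sec:further}

The proof of Theorem~\ref{thm:main} can also record the number
$\operatorname{col}(T)$ of columns. Multiply every column weight by $y$, and let
$W_n(t)$ be the total weight of $\LD(n)$. Only the addition of an empty column
changes the number of columns, and its factor is now $(t-1)y$ instead of $t-1$.
So the proof of Lemma~\ref{lem:total} gives
\[
W_{n+1}(t)=tW_n(t+1)+(t-1)(y-1)W_n(t).
\]
For $G_t=\sum_{n\geq0}W_n(t)x^n$ this reads
$(1-(t-1)(y-1)x)G_t=1+txG_{t+1}$. Iterating, we find
\[
G_t=\sum_{k\geq0}\frac{(t)_k\,x^k}{\prod_{j=0}^{k}\bigl(1-(t+j-1)(y-1)x\bigr)},
\]
and cutting at the leftmost zero column as before yields
\[
\sum_{n\geq0}\sum_{T\in\PT(n)}t^{\urc(T)}y^{\operatorname{col}(T)}x^n
=\frac{G_t}{1+(t-1)xy\,G_t}.
\]

Chen and Zhou \cite{CZ} defined the sign of a type B tableau by means of a
statistic that counts certain rows and columns. This suggests the following
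question.

\begin{problem}
  Does a weighting of zero columns give an analog of \eqref{eq:ratio} for the
  type B statistic of Chen and Zhou?
\end{problem}

\end{document}
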